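# Δ-points, Daugavet points and (ℓ₁, c₀)-trees in spaces with an unconditional basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrahamsen, Lima and Martiny proved that the spaces $h_{\mathcal A,p}$, $1<p<\infty$, and their duals have no Δ-points. We determine exactly how far this extends. A Banach space with an unconditional basis has an equivalent 1-unconditional norm with a Δ-point if and only if it has one with a Daugavet point, if and only if it contains a dyadic tree whose 0-chains span $\ell_1$ and whose 1-chains span $c_0$. This condition is self-dual. We also characterize the individual Δ-points of every space with a 1-unconditional basis and of its dual. Finally, every space with a non-shrinking unconditional basis has a $(1+\varepsilon)$-unconditional renorming with a Δ-point.

## 1. Introduction

All spaces are real. For $x\in S_X$ put
$$\Delta_\varepsilon(x)=\{y\in B_X:\|x-y\|\ge 2-\varepsilon\}.$$
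Following [2], $x$ is a *Δ-point* if $x\in\overline{\operatorname{conv}}\,\Delta_\varepsilon(x)$ for all $\varepsilon>0$. It is a *Daugavet point* if $B_X=\overline{\operatorname{conv}}\,\Delta_\varepsilon(x)$ for all $\varepsilon>0$. In a dual space, weak\* Δ-points are defined using the weak\* closure.

Let $(e_n)$ be an unconditional basis of $X$. We write $P_A$ for the coordinate projections, $P_n=P_{\{1,\dots,n\}}$, and $X^\#=\overline{\operatorname{span}}\,(e_n^*)\subseteq X^*$. A *lattice norm* is an equivalent norm for which $(e_n)$ is 1-unconditional.

A family $\mathcal A$ of subsets of $\mathbb N$ is *adequate* if it is hereditary, compact, and contains the singletons. The space $h_{\mathcal A,p}$ is the completion of $c_{00}$ under the norm $\sup_{A\in\mathcal A}(\sum_{i\in A}|x(i)|^p)^{1/p}$.

### Previous results

* Abrahamsen, Lima, Martiny and Troyanski [4] showed that spaces with a 1-subsymmetric basis have no Δ-points. They also showed that the *binary tree space*, which is $h_{\mathcal A,1}$ for the family of chains of the dyadic tree, has a Δ-point [4, Theorem 3.1]. A modification of it has Daugavet points.
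* Abrahamsen, Lima and Martiny [3] proved that neither $h_{\mathcal A,p}$ nor its dual has Δ-points if $1<p<\infty$, or if $p=1$ and $\mathcal A$ is a spreading family of finite sets.
* The strongest general obstruction I know in this setting is due to Abrahamsen, Aliaga, Lima, Martiny, Perreau, Prochazka and Veeorg [1, Section 5]. Suppose the basis is $k$-unconditional with $k<2$. If it is shrinking, then $X$ has no Δ-points and $X^*$ has no weak\* Δ-points. If it is monotone and boundedly complete, then $X$ has no Δ-points. In particular, a space with a 1-unconditional basis and a Δ-point contains both $\ell_1$ and $c_0$.
* Haller, Langemets, Perreau and Veeorg [6, Corollary 4.15] showed that every space with an unconditional basis can be renormed to have a Daugavet point, if the unconditional constant is unrestricted.

These results do not decide which spaces containing both $\ell_1$ and $c_0$ have a lattice norm with a Δ-point. They do not decide it even for $c_0\oplus\ell_1$.

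### New results

Let $D$ be the set of finite words in $\{0,1\}$, ordered by extension $\preceq$. Concatenation is written as juxtaposition. For $\beta\in\{0,1\}^{\mathbb N}$ and $i\in\{0,1\}$ let
$$C_i(\beta)=\{t\in D: ti\text{ is an initial segment of }\beta\}.$$
An *$i$-chain* is a subset of some $C_i(\beta)$.

**Definition.** An *$(\ell_1,c_0)$-tree* in a Banach space is a family $(v_t)_{t\in D}$ such that, for some $C\ge1$ and all scalars $a_t$,
$$C^{-1}\sum_{t\in A}|a_t|\le\Big\|\sum_{t\in A}a_tv_t\Big\|\le C\sum_{t\in A}|a_t|\qquad\text{for every finite 0-chain }A,$$
$$C^{-1}\max_{t\in A}|a_t|\le\Big\|\sum_{t\in A}a_tv_t\Big\|\le C\max_{t\in A}|a_t|\qquad\text{for every finite 1-chain }A.$$
A space containing no such family is *tree-free*.

Call an equivalent norm on $X$ *admissible* if, in that norm,

* **(A1)** $\liminf_n\|P_n^*f\|\le\|f\|$ for every $f\in X^*$, and
* **(A2)** $\liminf_n\|I-P_n\|<2$.

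Condition (A1) holds if the basis is monotone or shrinking. Condition (A2) holds if it is $k$-unconditional with $k<2$. In particular, lattice norms are admissible.

**Theorem A.** *For a Banach space $X$ with an unconditional basis, the following are equivalent.*

* (a) *$X$ contains an $(\ell_1,c_0)$-tree.*
* (b) *$X$ has a lattice norm with a Daugavet point.*
* (c) *$X$ has a lattice norm with a Δ-point.*
* (d) *$X$ has an admissible norm with a Δ-point.*
* (e) *$X^\#$ contains an $(\ell_1,c_0)$-tree.*

Thus (b), (c) and (d) are isomorphic invariants that do not depend on the choice of unconditional basis. They hold for $X$ exactly when they hold for $X^\#$.

For $1<p<\infty$ the basis of $h_{\mathcal A,p}$ is shrinking [3, Lemma 3.2], so this space is tree-free and $X^\#=X^*$. Hence Theorem A contains the main theorem of [3]. It also contains both statements from [1] quoted above about Δ-points of $X$. The next result gives many cases beyond these.

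**Corollary B.**

1. *If $W,X_1,X_2,\dots$ are tree-free spaces with 1-unconditional bases, then $(\sum_kX_k)_W$ is tree-free. In particular, a space with a 1-unconditional basis has no Δ-points if it embeds isomorphically into $c_0\oplus\ell_1$, $c_0(\ell_1)$, $\ell_1(c_0)$, or any iterated sum of this kind.*
2. *Suppose an adequate family $\mathcal A$ has members $A_1,A_2,\dots$ such that each $A\in\mathcal A$ is covered, up to a finite set, by finitely many $A_k$. Then $h_{\mathcal A,1}$ is tree-free.*
3. *Let $\mathcal A$ be the family of chains of an infinite tree $T\subseteq\mathbb N^{<\mathbb N}$. Then $h_{\mathcal A,1}$ has a Δ-point if and only if $T$ has uncountably many infinite branches.*

We also solve the isometric problem. Let $E\supseteq c_{00}$ be a Banach space of sequences such that $|y|\le|x|$ and $x\in E$ imply $y\in E$ and $\|y\|\le\|x\|$. Assume also that $\|x\|=\sup_n\|P_nx\|$ for all $x\in E$. Every space with a 1-unconditional basis is of this form, and so is its dual. Call a finite set $F\subset\mathbb N$ *removable* for $x\in S_E$ if $\|x-P_Fx\|=1$.

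**Theorem C.** *For $x\in S_E$ the following are equivalent.*

* (i) *$x$ is a Δ-point.*
* (ii) *For all $f\in c_{00}$ and $\varepsilon>0$ there is $y\in\Delta_\varepsilon(x)$ with $f(y)>f(x)-\varepsilon$.*
* (iii) *For all $f\in c_{00}$,*
$$f(x)\le\max\{\|P_Ff\|_{E^*}:F\text{ is removable for }x\}.$$

*In particular, Δ-points and weak\* Δ-points coincide in the dual of a space with a 1-unconditional basis.*

This describes the Δ-points of $h_{\mathcal A,p}$ and $h_{\mathcal A,p}^*$ for every $\mathcal A$ and every $1\le p<\infty$. The necessity of (iii) rests on an estimate from the proof of [4, Lemma 2.14]. The main new point is its sufficiency.

Finally, the constant 1 in Theorem A(c) cannot be increased.

**Theorem D.** *If $X$ has a non-shrinking unconditional basis and $\varepsilon>0$, then $X$ has an equivalent norm with a Δ-point for which the basis is $(1+\varepsilon)$-unconditional.*

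Together with [1], this characterizes the non-shrinking unconditional bases. For $X=\ell_1$ it shows that monotonicity cannot be dropped from the result of [1] on boundedly complete bases.

The pattern of 0-chains and 1-chains comes from the theory of analytic gaps of Avilés and Todorcevic; see [5]. No theorem about gaps is used here.

## 2. Block trees

In this section $X$ carries a lattice norm, with dual norm $\|\cdot\|_*$. We identify vectors and functionals with their coordinate sequences. For arbitrary sequences $z,g$ put $\|z\|=\sup_n\|P_nz\|$ and $\|g\|_*=\sup_n\|P_ng\|_*$. When both are finite, the series $\langle g,z\rangle=\sum_ig(i)z(i)$ converges absolutely, and $\langle|g|,|z|\rangle\le\|g\|_*\|z\|$.

A *block tree* is a family $(u_t,h_t)_{t\in D}$ of pairs of nonnegative, finitely supported sequences such that, for some $C$:

* $\operatorname{supp}u_t=\operatorname{supp}h_t$, these supports are pairwise disjoint, and $\langle h_t,u_t\rangle=1$;
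* $\|\sum_{t\in A}u_t\|\le C$ for every finite 1-chain $A$;
* $\|\sum_{t\in A}h_t\|_*\le C$ for every finite 0-chain $A$.

An *embedding* is a map $\varphi:D\to D$ with $\varphi(t)i\preceq\varphi(ti)$ for all $t$ and $i$. It is injective and maps $i$-chains to $i$-chains. In all recursions over $D$ we treat the nodes one at a time, in order of nondecreasing length.

**Lemma 2.1.** *Let $L$ be a nonempty topological space. Let $\omega\mapsto z_\omega$ and $\omega\mapsto g_\omega$ be coordinatewise continuous maps from $L$ to the nonnegative sequences, with $\sup_\omega\|z_\omega\|<\infty$ and $\sup_\omega\|g_\omega\|_*<\infty$. Suppose there is $\delta>0$ such that, for every nonempty open $V\subseteq L$ and every $N$, some $\omega,\omega'\in V$ satisfy*
$$\sum_{i>N}g_\omega(i)z_{\omega'}(i)>\delta .$$
*Then $X$ has a block tree.*

*Proof.* We construct nonempty open sets $V_t$ along with the tree, starting from $V_\emptyset=L$.

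At the node $t$, take $N$ beyond all supports chosen so far, and take $\omega,\omega'\in V_t$ as in the hypothesis. Choose a finite set $F\subset(N,\infty)$ on which $g_\omega$ and $z_{\omega'}$ are strictly positive, with $\sum_{i\in F}g_\omega(i)z_{\omega'}(i)>\delta$. Put
$$\tilde h_t=\tfrac12P_Fg_\omega,\qquad u_t=\tfrac12P_Fz_{\omega'}.$$
By continuity, there is an open neighbourhood $V_{t0}\subseteq V_t$ of $\omega$ on which $g\ge\tilde h_t$. Likewise there is an open neighbourhood $V_{t1}\subseteq V_t$ of $\omega'$ on which $z\ge u_t$.

Let $A$ be a finite 1-chain with last element $t$, and let $\xi\in V_{t1}$. Then $\xi\in V_{s1}$ for every $s\in A$. Since the supports are disjoint, $\sum_{s\in A}u_s\le z_\xi$. In the same way, the sum of the $\tilde h_s$ over a finite 0-chain is dominated by some $g_\xi$. Finally $\langle\tilde h_t,u_t\rangle>\delta/4$, so $h_t=\tilde h_t/\langle\tilde h_t,u_t\rangle$ gives a block tree. ∎

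**Lemma 2.2.** *$X$ contains an $(\ell_1,c_0)$-tree if and only if it has a block tree. The vectors $u_t$ of any block tree form an $(\ell_1,c_0)$-tree.*

*Proof.* Let $(u_t,h_t)$ be a block tree. Singletons are chains of both kinds, so $C^{-1}\le\|u_t\|\le C$. The $c_0$-estimates on 1-chains follow from 1-unconditionality. The lower $\ell_1$-estimate on a finite 0-chain $A$ follows by applying the functional $\sum_{t\in A}\operatorname{sgn}(a_t)h_t$.

Conversely, let $(v_t)$ be an $(\ell_1,c_0)$-tree with constant $C$. For each $s\in D$ the sequence $(v_{s1^n})_n$ is equivalent to the basis of $c_0$, and hence is weakly null. Choose recursively $\varphi(\emptyset)=\emptyset$ and $\varphi(ti)=\varphi(t)i1^n$, with $n$ sufficiently large at each step. This gives an embedding $\varphi$ and finitely supported vectors $w_t$ with pairwise disjoint supports such that
$$\sum_{t\in D}\|w_t-v_{\varphi(t)}\|<\frac1{2C}.$$

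For $\beta\in\{0,1\}^{\mathbb N}$, the Hahn–Banach theorem gives $f_\beta\in X^*$ with $\|f_\beta\|_*\le C$ and $f_\beta(v_{\varphi(t)})=1$ for all $t\in C_0(\beta)$. Thus $f_\beta(w_t)>1/2$ for these $t$. Put
$$g_\beta=|f_\beta|,\qquad z_\beta=\sum_{t\in C_1(\beta)}|w_t|,$$
where the sum is taken coordinatewise. Then $\|z_\beta\|\le C+1$.

Give $\{0,1\}^{\mathbb N}$ the coarsest topology making all coordinates of $z_\beta$ and $g_\beta$ continuous in $\beta$. This topology is second countable, so the union of all its countable open sets is countable. Let $L$ be the complement of this union. Every nonempty relatively open $V\subseteq L$ is uncountable.

Given such a $V$ and an integer $N$, choose $m$ so that $w_t$ is supported beyond $N$ whenever $|t|\ge m$. Two distinct points of $V$ agree in their first $m$ digits. Name them $\beta,\beta'$ so that $t\in C_0(\beta)\cap C_1(\beta')$, where $t$ is their longest common initial segment. Then
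$$\sum_{i>N}g_\beta(i)z_{\beta'}(i)\ge\langle|f_\beta|,|w_t|\rangle>\tfrac12 .$$
Lemma 2.1 now applies. ∎

The dual norm of $X^\#$ agrees with the norm of $X$ on finitely supported sequences. Interchanging $u$ with $h$, and the digit 0 with the digit 1, therefore turns block trees for $X$ into block trees for $X^\#$, and conversely. This proves **(a)⇔(e)** in Theorem A.

The implications **(b)⇒(c)⇒(d)** are trivial. The next two sections prove (d)⇒(a) and (a)⇒(b).

## 3. A Δ-point produces a tree

*Proof of (d)⇒(a).* Let $\|\cdot\|$ be an admissible norm with a Δ-point $x$. Let $Z$ be the closure of $B_X$ in $\mathbb R^{\mathbb N}$. It is compact and metrizable, and $\sup_{z\in Z}\sup_n\|P_nz\|<\infty$. By unconditionality there is $K$ such that
$$\sum_i|f(i)z(i)|\le K\|f\|\qquad(f\in X^*,\ z\in Z).\tag{3.1}$$

**Step 1: a limit measure.** For each $n$ choose a convex combination $\sum_j\lambda_jy_j$ within $1/n$ of $x$, with $y_j\in\Delta_{1/n}(x)$. Choose $g_j\in B_{X^*}$ with $g_j(x-y_j)\ge2-1/n$. Then $g_j(x)\ge1-1/n$ and $g_j(y_j)\le-1+1/n$. Consequently, for every $M$,
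$$g_j(P_My_j)\le\|I-P_M\|-1+1/n .$$

Consider the probability measures $\mu_n=\sum_j\lambda_j\delta_{(y_j,g_j)}$ on the compact metrizable space $Z\times(B_{X^*},w^*)$. Let $\mu$ be the weak\* limit of a subsequence, and let $L$ be the support of $\mu$. The functions $z(i)$, $g(x)$ and $g(P_Mz)$ are continuous in $(z,g)$. Hence
$$\int z(i)\,d\mu=x(i)\qquad(i\in\mathbb N),\tag{3.2}$$
and
$$g(x)=1,\qquad g(P_Mz)\le\|I-P_M\|-1\qquad((z,g)\in L,\ M\in\mathbb N).\tag{3.3}$$

**Step 2: norming functionals.** We claim that for each fixed $f\in B_{X^*}$ with $f(x)=1$,
$$\langle f,z\rangle=1\quad\text{for $\mu$-almost every }(z,g).\tag{3.4}$$
The inequality $f(P_nz)\le\|P_n^*f\|$ holds for $z\in B_X$, and hence for $z\in Z$. The left side converges to $\langle f,z\rangle$, so (A1) gives $\langle f,z\rangle\le1$ on $Z$. On the other hand, (3.1), (3.2) and dominated convergence give
$$\int\langle f,z\rangle\,d\mu=\lim_nf(P_nx)=1.$$
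This proves (3.4).

**Step 3: the tree.** By (A2), there is $\delta>0$ such that $\|I-P_M\|<2-\delta$ for infinitely many $M$. Let $V\subseteq L$ be nonempty and relatively open, and let $N\in\mathbb N$. Fix such an $M\ge N$ and a point $(z,g)\in V$. By (3.3), the relatively open set
$$\{(z',g')\in V:g(P_Mz')<1-\delta\}$$
contains $(z,g)$. It therefore has positive measure. By (3.4) with $f=g$, it contains a point $(z',g')$ with $\langle g,z'\rangle=1$. Thus
$$\sum_{i>N}|g(i)|\,|z'(i)|\ge\langle g,z'\rangle-g(P_Mz')>\delta .$$
Now equip $X$ with any lattice norm, and apply Lemma 2.1 to the maps $(z,g)\mapsto|z|$ and $(z,g)\mapsto|g|$ on $L$. By Lemma 2.2, $X$ contains an $(\ell_1,c_0)$-tree. ∎

## 4. A tree produces a Daugavet point

Let $X$ carry a lattice norm, and let $(u_t,h_t)$ be a block tree with constant $C$. For $r\in D$ put $S_r=\bigcup_{t\succeq r}\operatorname{supp}u_t$. Let
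$$\Omega=\prod_{n\ge1}\{0,1,\dots,2^n-1\},$$
with the product topology, the lexicographic order $<$, and the product $\mu$ of the uniform probability measures.

As in the binary tree example of [4], our point will be an average of bounded sequences. The difficulty is to make the average belong to $X$, because the only nontrivial upper estimates available for the $u_t$ are along 1-chains. We handle this by alternating between two subtrees.

**Lemma 4.1.** *For each $r\in D$ there are nonnegative sequences $z_\sigma^r,g_\sigma^r$ $(\sigma\in\Omega)$, supported in $S_r$, such that:*

1. *each coordinate of $z^r_\sigma$ and $g^r_\sigma$ is a locally constant function of $\sigma$;*
2. *$\|z^r_\sigma\|\le2C$ and $\|g^r_\sigma\|_*\le2C$;*
3. *$\langle g^r_\tau,z^r_\sigma\rangle$ equals $1$ if $\tau<\sigma$, and $0$ otherwise;*
4. *the coordinatewise integral $\int z^r_\sigma\,d\mu(\sigma)$ belongs to $X$.*

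*Proof.* Let $T_n$ be the set of initial segments $\sigma|n$ of elements of $\Omega$. Thus $|T_0|=1$ and $|T_n|=2^n|T_{n-1}|$. For $s=(s_1,\dots,s_n)\in T_n$, $n\ge1$, put
$$c(s)=2^ns_{n-1}+s_n,\qquad\text{where }s_0=0.$$
Define $\pi(s)\in D$ by
$$\pi(s)=\begin{cases}r\,0\,1^{c(s)},&n=1,\\ r\,1\,1^{c(s)},&n=2,\\ \pi(s|(n-2))\,0\,1^{c(s)},&n\ge3.\end{cases}$$

The map $\pi$ is injective. Indeed, the digit following $r$ determines the parity of $n$. The rest of the word consists of possibly empty runs of 1's separated by single 0's. It determines $n$ and the numbers $c(s|k)$ for $1\le k\le n$, $k\equiv n\pmod 2$. These numbers determine $s$.

Define, coordinatewise,
$$g^r_\sigma=\sum_{n\ge1}h_{\pi(\sigma|n)},\qquad z^r_\sigma=\sum_{n\ge1}\ \sum_{0\le j<\sigma_n}u_{\pi(\sigma_1,\dots,\sigma_{n-1},j)} .$$
Property 1 is clear.

For property 2, consider the indices $n$ of one parity. The nodes $\pi(\sigma|n)$ lie on a single branch $\beta$ and belong to $C_0(\beta)$. If $j<\sigma_n$, the node $\pi(\sigma_1,\dots,\sigma_{n-1},j)$ is obtained from $\pi(\sigma|n)$ by deleting $\sigma_n-j\ge1$ final 1's. It therefore belongs to $C_1(\beta)$. So $g^r_\sigma$ is a sum over two 0-chains, and $z^r_\sigma$ is a sum over two 1-chains.

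By injectivity of $\pi$, the number $\langle g^r_\tau,z^r_\sigma\rangle$ counts the indices $n$ with $\tau|(n-1)=\sigma|(n-1)$ and $\tau_n<\sigma_n$. This gives property 3.

For property 4, write the integral as
$$\sum_{n\ge1}\sum_{s\in T_n}\alpha_su_{\pi(s)},\qquad 0\le\alpha_s\le\frac1{|T_{n-1}|}\quad(s\in T_n).$$
Let $n\ge2$ and $t\in T_{n-2}$. The nodes $\pi(s)$, for $s\in T_n$ extending $t$, all have the form $w1^c$ with the same word $w$. They therefore form a 1-chain. Hence
$$\Big\|\sum_{s\in T_n}\alpha_su_{\pi(s)}\Big\|\le\frac{C\,|T_{n-2}|}{|T_{n-1}|}=\frac{C}{2^{n-1}} .$$
The series over $n$ thus converges absolutely in $X$. ∎

*Proof of (a)⇒(b).* By Lemma 2.2 we have a block tree, so Lemma 4.1 is available.

**Step 1: the point.** Define $\sigma^*\in\Omega$ by $\sigma_n^*=2^n-1-\sigma_n$. The map $\sigma\mapsto\sigma^*$ preserves $\mu$ and reverses the order. For $k\in\{0,1\}$, use the words $r=k0$ and $r=k1$ to define
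$$Z^k_\sigma=z^{k0}_\sigma+z^{k1}_{\sigma^*},\qquad G^k_\sigma=g^{k0}_\sigma+g^{k1}_{\sigma^*}.$$
These sequences have norm at most $4C$. They are supported in $E_k$, where $E_0=S_0$ and $E_1=\mathbb N\setminus S_0$. Since $S_{k0}$ and $S_{k1}$ are disjoint,
$$\langle G^k_\tau,Z^k_\sigma\rangle=\begin{cases}1,&\tau\ne\sigma,\\0,&\tau=\sigma.\end{cases}\tag{4.1}$$
Put $x_k=\int Z^k_\sigma\,d\mu(\sigma)\in X$ and $x=x_0+x_1$. As $\mu$ has no atoms, Tonelli's theorem gives
$$\langle G^k_\tau,x\rangle=1\qquad\text{for all }k,\tau.\tag{4.2}$$

**Step 2: the norm.** First define the lattice norm
$$p(y)=\max\Big\{\frac{\|y\|}{4C},\ \sup_{k,\tau}\langle G^k_\tau,|y|\rangle\Big\}.$$
We have $p(P_nZ^k_\sigma)\le1$, and hence $p(P_nx_k)\le1$. Put
$$K_k=\{y\in c_{00}:\ |P_{E_k}y|\le Z^k_\sigma\text{ for some }\sigma,\ \text{ and }\ p(P_{E_{1-k}}y)\le1\},$$
and let $B=\overline{\operatorname{conv}}(K_0\cup K_1)$.

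The set $B$ is invariant under changes of signs, and $p\le2$ on $B$. If $y\in c_{00}$ and $p(y)\le1$, then $P_{E_1}y\in K_0$ and $P_{E_0}y\in K_1$, so $y/2\in B$. Thus $B$ is the unit ball of a lattice norm $\|\cdot\|_B$.

On $K_0\cup K_1$ we have $\langle G_\tau^k,|y|\rangle\le1$ for all $k$ and $\tau$. Therefore
$$\langle G^k_\tau,|y|\rangle\le\|y\|_B\qquad(y\in X).\tag{4.3}$$
Moreover, $P_nx$ is the average over $\sigma$ of the vectors $P_nZ^0_\sigma+P_nx_1\in K_0$. So $x\in B$, and (4.2) and (4.3) give $\|x\|_B=1$.

**Step 3: $x$ is a Daugavet point.** Let $\varepsilon>0$ and $y\in K_k$, with $|P_{E_k}y|\le Z^k_\sigma$. Choose $N$ such that $y=P_Ny$ and $\|x-P_Nx\|_B<\varepsilon$.

By local constancy there is $\tau\ne\sigma$ with $P_NG^k_\tau=P_NG^k_\sigma$. By (4.1) we get $\langle G^k_\tau,P_NZ^k_\sigma\rangle=0$, and hence $\langle G^k_\tau,|y|\rangle=0$. Since $\langle G^k_\tau,Z^k_\sigma\rangle=1$, there is $M>N$ such that
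$$w=(P_M-P_N)Z^k_\sigma\quad\text{satisfies}\quad\langle G^k_\tau,w\rangle>1-\varepsilon .$$
Both $y+w$ and $y-w$ belong to $K_k$. By (4.2) and (4.3),
$$\|P_Nx-(y\pm w)\|_B\ge\langle G^k_\tau,|P_Nx-y|+w\rangle=\langle G^k_\tau,P_Nx\rangle+\langle G^k_\tau,w\rangle>2-2\varepsilon .$$
So $y\pm w\in\Delta_{3\varepsilon}(x)$ in the new norm, and $y\in\operatorname{conv}\Delta_{3\varepsilon}(x)$. It follows that $B=\overline{\operatorname{conv}}\,\Delta_{3\varepsilon}(x)$. This completes the proof of Theorem A. ∎

## 5. Proof of Corollary B

**Lemma 5.1.** *Let $X$ have a 1-unconditional basis and contain an $(\ell_1,c_0)$-tree. Let $(B_k)$ be a partition of $\mathbb N$. Then either some $P_{B_k}X$ contains an $(\ell_1,c_0)$-tree, or $X$ has a block tree such that each $B_k$ meets the support of at most one $u_t$.*

*Proof.* Start with a block tree $(u_t,h_t)$. We use the following observation. Suppose $\varphi$ is an embedding and the sets $F_t\subseteq\mathbb N$ satisfy
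$$\inf_t\langle h_{\varphi(t)},P_{F_t}u_{\varphi(t)}\rangle>0.$$
Then the vectors $P_{F_t}u_{\varphi(t)}$, together with suitable multiples of $P_{F_t}h_{\varphi(t)}$, again form a block tree.

Put $a_k(t)=\langle h_t,P_{B_k}u_t\rangle$, so that $\sum_ka_k(t)=1$.

Suppose first that there are $k$, $\delta>0$ and $r\in D$ such that every $s\succeq r$ has an extension $t$ with $a_k(t)\ge\delta$. Choose an embedding $\varphi$ with $a_k(\varphi(t))\ge\delta$ for all $t$, and take $F_t=B_k$. This gives the first alternative.

Otherwise, for all $k$, $\delta$ and $r$ there is $s\succeq r$ such that $a_k(t)<\delta$ for all $t\succeq s$. Apply this successively for $k=1,\dots,m$ with $\delta=1/(2m)$. We find that, for every $m$, each node has an extension $t$ with $\sum_{k\le m}a_k(t)<1/2$.

Now construct $\varphi$ recursively. At the node $t$, choose $m$ so that all previously chosen supports lie in $B_1\cup\dots\cup B_m$. Choose $\varphi(t)$, extending the word required of an embedding, with $\sum_{k\le m}a_k(\varphi(t))<1/2$. Take $F_t=\bigcup_{k>m}B_k$. This gives the second alternative. ∎

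*Proof of Corollary B.* **1.** Suppose $(\sum X_k)_W$ contains an $(\ell_1,c_0)$-tree. Partition its basis according to the summands. The first alternative of Lemma 5.1 is excluded, so we obtain a block tree as in the second. Put $\hat u_t=(\|P_{B_k}u_t\|)_k\in W$. Since no summand meets two of the $u_t$, we have $\|\sum a_t\hat u_t\|_W=\|\sum a_tu_t\|$ for all finite sums. So $W$ contains an $(\ell_1,c_0)$-tree, a contradiction.

A space that does not contain both $c_0$ and $\ell_1$ is tree-free. So is every space isomorphic to a subspace of a tree-free space. The second assertion now follows from Theorem A.

**2.** Add the singletons to the sequence $(A_k)$, and put $B_k=A_k\setminus\bigcup_{j<k}A_j$. Each $A\in\mathcal A$ meets only finitely many $B_k$. Each space $P_{B_k}h_{\mathcal A,1}=\ell_1(B_k)$ is tree-free. So if $h_{\mathcal A,1}$ were not tree-free, Lemma 5.1 would give a block tree such that each $A\in\mathcal A$ meets only finitely many of the supports.

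The space $h_{\mathcal A,1}$ embeds isometrically into $C(K)$ by evaluation, where $K$ is the compact set
$$K=\{\theta\in\{-1,0,1\}^{\mathbb N}:\operatorname{supp}\theta\in\mathcal A\}.$$
The bounded sequence $(u_{0^n})_n$ tends to zero pointwise on $K$, and hence weakly. But it is indexed by a 0-chain, so it is equivalent to the basis of $\ell_1$. This is a contradiction.

**3.** If $T$ has only countably many infinite branches, apply part 2 to these branches, and then Theorem A. Otherwise, by the Cantor–Bendixson theorem, $T$ has a subset order-isomorphic to $D$. This subset spans an isometric copy of the binary tree space, which has a Δ-point [4, Theorem 3.1]. By definition, a Δ-point of a subspace is a Δ-point of the whole space. ∎

## 6. Proof of Theorem C

Changes of signs are isometries, so we may assume $x\ge0$. Subsets of removable sets are removable. The implication (i)⇒(ii) is immediate.

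**(ii)⇒(iii).** Replacing $f$ by its positive part does not decrease the left side of (iii) and does not increase the right side. So assume $f\ge0$.

Choose $y_n\in\Delta_{1/n}(x)$ with $f(y_n)>f(x)-1/n$. After passing to a subsequence, $y_n(i)\to a_i$ for each $i\in\operatorname{supp}f$. Put $F=\{i\in\operatorname{supp}f:a_i>0\}$. Then
$$f(x)\le\lim_nf(y_n)\le\lim_nf(P_Fy_n)\le\|P_Ff\|_{E^*}.$$
There is $c\in(0,1]$ such that $y_n\ge cx$ on $F$ for all large $n$. For these $n$ we have $\|y_n-cP_Fx\|\le1$, and so
$$\|x-y_n\|\le1+\|x-cP_Fx\|\le2-c+c\|x-P_Fx\|.$$
Letting $n\to\infty$ shows that $F$ is removable.

**(iii)⇒(i).** Let $\mathcal R_N$ be the finite family of removable subsets of $\{1,\dots,N\}$.

*Step 1.* We show that for each $N$ there are $w_F\in E$ with
$$x=\sum_{F\in\mathcal R_N}w_F,\qquad\sum_{F\in\mathcal R_N}\|w_F\|=1,\qquad\operatorname{supp}P_Nw_F\subseteq F.\tag{6.1}$$

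Let $M\ge N$. The compact convex set $\operatorname{conv}\bigcup_{G\in\mathcal R_M}P_GB_E\subset\mathbb R^M$ has support function $f\mapsto\max_{G\in\mathcal R_M}\|P_Gf\|_{E^*}$. By (iii), it contains $P_Mx$. Group the terms of a convex representation according to $F=G\cap\{1,\dots,N\}$. This gives
$$P_Mx=\sum_{F\in\mathcal R_N}v_F,\qquad\sum_F\|v_F\|\le1,\qquad\operatorname{supp}P_Nv_F\subseteq F.$$
Define coordinatewise, with $0/0=0$,
$$w^M_F=(P_Mx)\,\frac{|v_F|}{\sum_{F'}|v_{F'}|}.$$
Then $0\le w^M_F\le\min(x,|v_F|)$ and $\sum_Fw^M_F=P_Mx$.

Along a subsequence of the integers $M$, each $w_F^M$ converges coordinatewise to some $w_F$. We have $0\le w_F\le x$, so $w_F\in E$. The norm is coordinatewise lower semicontinuous, because $\|w\|=\sup_n\|P_nw\|$. Hence $\sum_F\|w_F\|\le1$. Equality holds because $\sum_Fw_F=x$. This proves (6.1).

*Step 2.* We show that for every $\varepsilon>0$ and every $N$ there is $N'>N$ with
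$$x-2(P_{N'}-P_N)x\in\operatorname{conv}\Delta_{2\varepsilon}(x).\tag{6.2}$$

Discard the zero terms in (6.1), and put $\lambda_F=\|w_F\|$ and $y_F=w_F/\lambda_F$. Since $\|P_n(x-P_Fx)\|\to1$, there is $g_F\in c_{00}\cap B_{E^*}$ that vanishes on $F$ and satisfies $g_F(x)>1-\varepsilon\lambda_F$. From
$$g_F(x)\le\lambda_Fg_F(y_F)+1-\lambda_F$$
we obtain $g_F(y_F)>1-\varepsilon$. Also $g_F(P_Ny_F)=0$, by (6.1).

Choose $N'>N$ beyond the supports of all the $g_F$, and let $R$ be the isometry $I-2(P_{N'}-P_N)$. Then $g_F(Ry_F)=-g_F(y_F)$, so
$$\|x-Ry_F\|\ge g_F(x)+g_F(y_F)>2-2\varepsilon .$$
Since $Rx=\sum_F\lambda_FRy_F$, this proves (6.2).

*Step 3.* Apply (6.2) repeatedly to obtain $N_0<N_1<\dots<N_n$, and average the resulting $n$ vectors. We get
$$x-\frac2n(P_{N_n}-P_{N_0})x\in\operatorname{conv}\Delta_{2\varepsilon}(x).$$
This vector is within $2/n$ of $x$. Hence $x$ is a Δ-point.

Finally, if $E=X^*$, then finitely supported functionals on $E$ are weak\* continuous. So every weak\* Δ-point satisfies (ii) and is a Δ-point. ∎

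## 7. Sharpness

*Proof of Theorem D.* Start with a lattice norm $\|\cdot\|$, and fix $m\ge3$ with $2/m\le\varepsilon$. Since the basis is not shrinking, there are a nonnegative $\phi\in X^*$ and a bounded sequence of nonnegative vectors, with finite disjoint supports, on each of which $\phi$ takes the value 1.

Label these vectors $a_i$ and $b_{ik}$, where $1\le i\le m$ and $k\in\mathbb N$. Let $a_i^*$ and $b_{ik}^*$ be the restrictions of $\phi$ to their supports. Define, coordinatewise,
$$\phi_i=\sum_{j\ne i}a_j^*+\sum_kb_{ik}^*,\qquad f_{ik}=\phi_i-2b_{ik}^*.$$
Then $|f_{ik}|=\phi_i\le\phi$. Put
$$x=\frac1{m-1}\sum_{i=1}^ma_i,\qquad v_{ik}=a_i+b_{ik},$$
$$r_n=x-\frac1{mn}\sum_{i\le m,\,k\le n}v_{ik}=\frac1{m(m-1)}\sum_{i\le m}a_i-\frac1{mn}\sum_{i\le m,\,k\le n}b_{ik}.$$
Direct calculation gives, for all indices:

* $\phi_j(x)=f_{jl}(x)=\phi_j(v_{ik})=1$;
* $f_{jl}(v_{ik})=1$ if $(j,l)\ne(i,k)$, and $f_{ik}(v_{ik})=-1$;
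* $\phi_j(|r_n|)=2/m$ and $0\le f_{jl}(r_n)\le2/(mn)$.

Choose $\eta>0$ with $\eta\|x\|\le1$ and $\eta\|v_{ik}+r_n\|\le1$ for all $i,k,n$. Define
$$q(y)=\max\Big\{\eta\|y\|,\ \max_i\phi_i(|y|)\Big\},\qquad\|y\|'=\max\Big\{\frac{q(y)}{1+2/m},\ \sup_{i,k}|f_{ik}(y)|\Big\}.$$
The norm $q$ is a lattice norm, and $(1+2/m)^{-1}q\le\|\cdot\|'\le q$. So the basis is $(1+\varepsilon)$-unconditional for $\|\cdot\|'$. Also $\|x\|'=1$.

For fixed $n$, the $mn$ vectors $y_{ik}=v_{ik}+r_n$, with $i\le m$ and $k\le n$, have average $x$. They satisfy $q(y_{ik})\le1+2/m$, and
$$\|y_{ik}\|'\le1+\frac2{mn},\qquad\|x-y_{ik}\|'\ge f_{ik}(x-y_{ik})\ge2-\frac2{mn}.$$
After division by $1+2/(mn)$, they lie in $\Delta_{4/(mn)}(x)$ for the new norm, and their average is within $2/(mn)$ of $x$. Letting $n\to\infty$ shows that $x$ is a Δ-point. ∎

**Both admissibility conditions are needed.** For $X=\ell_1$, Theorem D gives a norm on a tree-free space that satisfies (A2) and has a Δ-point. So (A1) cannot be omitted from Theorem A.

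The strict inequality in (A2) is also necessary. Consider the following variant of the renorming of $\ell_2$ in [1, Section 3]:
$$\|y\|'=\max\Big\{|y(1)|,\ \sup_{n\ge2}|y(1)-2y(n)|,\ \|y-y(1)e_1\|_2\Big\}.$$
The basis is monotone for this norm, and $\|I-P_n\|'\le2$ for all $n$. The unit vectors $e_1+e_n$, $n\ge2$, are at distance 2 from $e_1$ and converge weakly to it. By Mazur's theorem $e_1$ is a Δ-point, although $\ell_2$ is tree-free.
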